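\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{Thm}{Theorem}
\newtheorem{Rule}{Rule}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title[Cluster Algebras of Exceptional Type]{Perfect Matchings for Cluster Algebras of Exceptional Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a perfect matching formula for the cluster variables of every cluster algebra of finite type, including $E_6$, $E_7$, $E_8$ and $F_4$, for any initial seed and any coefficients. The graphs are planar and bipartite. They contain one tile for each factor of the denominator, and their number of faces is linear in the degree of the denominator. We also obtain planar graphs of linear size for acyclic seeds of the affine types $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$.
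\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The generators of a cluster algebra, its \emph{cluster variables}, are Laurent polynomials in the variables $x_1,\dots,x_n$ of any chosen seed \cite{FZ1}. Their coefficients are nonnegative \cite{LS,GHKK}, and one would like to know what they count. The question is most basic for the algebras of finite type, which are classified by Dynkin diagrams \cite{FZ2}.

Musiker \cite{Mus} answered it for types $A_n$, $B_n$, $C_n$, $D_n$ and $G_2$, for the bipartite seed and without coefficients. He glued a graph from tiles, one for each factor of the denominator, sometimes added an extra arc, and showed that its perfect matchings enumerate the numerator. He asked for an extension to $E_6$, $E_7$, $E_8$ and $F_4$, and whether planar graphs would still suffice. The classical types have since been treated for all seeds and coefficients, by snake graphs and their relatives \cite{MS,MSW,Cil,BKKKY} and, in type $D_n$, by mixed dimers \cite{MW,FMW}. The remaining four types do not come from surfaces or orbifolds. Their cluster variables can be described by quiver Grassmannians \cite{CC,FK}, generalized minors \cite{YZ} or broken lines \cite{GHKK}. We know of no perfect matching formula that covers them, although \cite{MMSV} realizes certain variables with squarefree denominator in this way.

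We use the following notation. Fix a seed with exchange matrix $B=(b_{ij})$ and principal coefficients $y_1,\dots,y_n$, and put $\hat y_i=y_i\prod_jx_j^{b_{ji}}$. Each cluster variable has the form $x^gF(\hat y)$, where $F$ is its $F$-polynomial \cite{FZ4}. In finite type a non-initial variable is determined by its denominator $x^\alpha$, and $\alpha_i$ is the degree of $F$ in $y_i$ \cite{Gy}. We denote this variable by $x[\alpha]$ and put $|\alpha|=\sum_i\alpha_i$.

Our graphs are plane and bipartite, may have multiple edges, and have edges weighted by monomials in the $x_i$ and $y_i$. We let $P(G)$ be the sum of the weights of the perfect matchings of $G$. The \emph{weight of a bounded face} is found by going around it clockwise, multiplying by the weights of the black-to-white edges and dividing by the others. A \emph{tile of type $i$} is a face of weight $\hat y_i$. Our main result is the following.

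\begin{Thm}\label{main}
Fix any seed of a cluster algebra of finite type. For each non-initial cluster variable $x[\alpha]$ we construct a plane bipartite graph $G_\alpha$ with these properties.
\begin{enumerate}
\item We have $\displaystyle x[\alpha]=\frac{P(G_\alpha)}{x_1^{\alpha_1}\cdots x_n^{\alpha_n}}$.
\item $G_\alpha$ has a subgraph $G^0_\alpha$ whose bounded faces are all tiles, exactly $\alpha_i$ of them of type $i$.
\item $G_\alpha$ has at most $\kappa|\alpha|$ bounded faces, where
\[
\begin{array}{c|ccccc}
\text{type}&A_n,\ C_n&B_n,\ D_n,\ G_2&E_6,\ F_4&E_7&E_8\\ \hline
\kappa&1&2&4&8&16
\end{array}
\]
\end{enumerate}
\end{Thm}

For acyclic seeds, which include the bipartite one, the denominators $\alpha$ are the positive roots and the graphs can be made simpler.

\begin{Thm}\label{acyclic}
If the seed is acyclic, there are graphs satisfying (1) and (2) in which $G_\alpha$ is obtained from $G^0_\alpha$ by adding edges between its vertices. No edge is added in types $A_n$ and $C_n$, at most one in types $B_n$, $D_n$ and $G_2$, and at most $5|\alpha|$ in types $E_6$, $E_7$, $E_8$ and $F_4$.
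\end{Thm}

The method also reaches infinite families outside the surface case.

\begin{Thm}\label{affine}
There is a constant $C$ with the following property. For any acyclic seed of type $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$, every non-initial cluster variable with denominator $x^\alpha$ equals $P(G)/x^\alpha$ for a plane bipartite graph $G$ with at most $C|\alpha|$ bounded faces.
\end{Thm}

The bounds are an essential part of these statements, since any polynomial with nonnegative coefficients is $P(G)$ for a graph with one edge per term. For the highest root of $E_8$ in the bipartite seed, that graph would have $2{,}820{,}839$ edges. Ours consists of $29$ tiles and $65$ extra edges.

The same graphs serve for arbitrary coefficients, by the separation formula \cite[Theorem 3.7]{FZ4}. Subdividing edges makes them simple, with all weights equal to $1$, $x_i$ or $y_i$. In one respect we fall short of \cite{Mus}: its extra arcs have weight $1$, whereas our extra edges carry monomial weights. Some extra faces cannot be avoided (Proposition \ref{nogo}).

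We treat the types in turn, introducing the constructions in the known cases $A_n$ and $D_n$. The exceptional simply-laced types are in Section \ref{secE}, the other finite types in Section \ref{secfold}, and the affine types in Section \ref{secaff}. We close with some open questions.

\begin{Rem}
Continuants of cluster characters were studied in \cite{Dup2,YZ}, and Dupont \cite{Dup3} used their positivity for regular modules. Our use of sectional paths follows Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR}, who construct cell decompositions of quiver Grassmannians with them. An algorithm for affine cluster variables appears in \cite{AD}.
\end{Rem}

\section{$A_n$}

It is convenient to work with paths instead of matchings. A \emph{network} $\N$ is a plane acyclic directed graph with a source $s$ on the left and a sink $s'$ on the right, both on the outer face, in which every edge lies on a path from $s$ to $s'$. Its edges are weighted by Laurent monomials in $y$. We write $Z(\N)$ for the sum of the weights of the paths from $s$ to $s'$. The \emph{size} of $\N$ is its number of bounded faces.

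A \emph{rising sequence} is a sequence of such paths with two properties. It starts with the lower boundary of $\N$, which must have weight $1$. Each step replaces a subpath by one that lies above it and meets it only at its ends, and multiplies the weight by a single $y_i$.

\begin{Lem}\label{graph}
Suppose that a cluster variable with denominator $x^\alpha$ has $F$-polynomial $Z(\N)$. Then it equals $P(G)/x^\alpha$, where $G$ is a plane bipartite graph with the same number of faces as $\N$. The union of a rising sequence ending in weight $y^\alpha$ gives a subgraph $G^0$ as in (2).
\end{Lem}

\begin{proof}
Substitute $\hat y$ for $y$ and multiply the edges leaving $s$ by $x^{g+\alpha}$. Every path from $s$ to $s'$ now has as its weight a term of the numerator. For an inner vertex $v$, let $\mu(v)$ be the monomial whose exponents are the minima of the exponents of the paths from $s$ to $v$. Put $\mu(s)=\mu(s')=1$. Multiplying each edge $u\to v$ by $\mu(u)/\mu(v)$ preserves the weights of paths from $s$ to $s'$ and makes all exponents nonnegative.

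Color $s$ black and $s'$ white. Split each inner vertex into a white vertex carrying the incoming edges and a black vertex carrying the outgoing ones, joined by an edge of weight $1$. The incoming edges at a vertex are consecutive, so this gives a plane graph $G$. As $\N$ is acyclic, perfect matchings of $G$ correspond to paths from $s$ to $s'$. The weight of a face is the ratio of the weights of its upper and lower boundary paths, so each step of a rising sequence adds one tile.
\end{proof}

We next recall the representation theory that we need. For a module $M$, write $|M|$ for its total dimension, $y^M$ for $y^{\underline{\dim}M}$, and
\[
F_M=\sum_e\chi(\Gr_eM)\,y^e,\qquad \nu(M)=F_M(1,\dots,1).
\]
We call $1$ and $y^M$ the \emph{constant} and \emph{top} terms of $F_M$.

Let $\Delta$ be a simply-laced Dynkin diagram, $\D$ its derived category and $\Cl$ its cluster category \cite{Hap,BMRRT}. The indecomposables of $\D$ are the vertices $(a,t)$ of $\mathbb Z\Delta$. There are arrows $(a,t)\to(b,t+1)$ for adjacent $a,b$, and $\tau^{-1}(a,t)=(a,t+2)$. We say that $(a,t)$, and its image in $\Cl$, lies in \emph{orbit $a$}. Two objects of $\Cl$ are \emph{compatible} if $\Ext^1_\Cl$ between them vanishes. A seed corresponds to a cluster-tilting object $T=T_1\oplus\dots\oplus T_n$ with cluster-tilted algebra $\Lambda$, and we put $\bar X=\Ext^1_\Cl(T,X)$.

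\begin{enumerate}
\item[(a)] The non-initial cluster variables correspond to the indecomposable $\Lambda$-modules $\bar X$, and their $F$-polynomials are the $F_{\bar X}$ \cite{BMR1,BMR2,FK}. For an acyclic seed, $\Lambda$ is the path algebra of an orientation of $\Delta$, and we may identify $\bar X$ with $X$ for modules $X$.
\item[(b)] An Auslander--Reiten triangle whose end terms are not summands of $T$ gives an Auslander--Reiten sequence $0\to L\to E\to N\to0$. For such a sequence $F_LF_N=F_E+y^N$ \cite{BMR1,CC,DG}.
\item[(c)] If $T_j$ lies in orbit $a$, the modules with $M_j=0$ are the modules over a cluster-tilted algebra of type $\Delta\setminus\{a\}$ \cite[Section 2]{BMR2}.
\item[(d)] The module $\bar X$ is obtained by evaluating the functor $\Hom_\D(-,X[1])$, the \emph{hammock} of $X$, at the lifts of the $T_j$. The dimensions of the hammock are computed by knitting. On any slice that meets its support it is an indecomposable representation of that slice \cite{Hap}. In particular, every arrow between two points of the support acts by a nonzero map. Also, if $X$ or $Y$ lies in orbit $a$, then $\dim\Ext^1_\Cl(Y,X)$ is at most the coefficient of the highest root at $a$.
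\end{enumerate}

\begin{Def}
A network $\N$ \emph{represents} $M$ if $Z(\N)=F_M$ and, for every submodule $V\subseteq M$, some rising sequence ends in weight $y^V$.
\end{Def}

The zero module is represented by a single edge. A direct sum $M_1\oplus M_2$ is represented by joining two networks in series: for a submodule $V$, first rise to $V\cap M_1$ and then to the image of $V$ in $M_2$. By Lemma \ref{graph}, Theorem \ref{main} for $\Delta$ follows once every $\Lambda$-module $M$ is represented by a network of size at most $\kappa|M|$. We may always assume that $M$ is indecomposable and, by (c) and induction on the rank, that it is sincere.

\begin{Prop}\label{propA}
Theorems \ref{main} and \ref{acyclic} hold in type $A_n$. Every module $M$ is represented by a network of size $|M|$.
\end{Prop}

We prove this by a construction that applies in all types. Take nonzero modules $L_0,\dots,L_k$, called \emph{blocks}, with submodules $K\subsetneq L_0$ and $0\ne J\subseteq L_1$. Their \emph{continuant} is the polynomial $\Sigma_k$ given by
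\begin{equation}\label{cont}
\Sigma_0=F_{L_0},\qquad \Sigma_1=F_{L_0}F_{L_1}-F_K\,y^JF_{L_1/J},\qquad \Sigma_i=\Sigma_{i-1}F_{L_i}-y^{L_i}\Sigma_{i-2}.
\end{equation}
It is \emph{standard} if $K=0$ and $J=L_1$.

Call a module \emph{small} if its dimension is at most $1$ at every vertex, except possibly for one vertex where it is $2$. Every quiver Grassmannian of a small module is empty, a point or $\mathbb P^1$. So if the blocks are small, then $F_{L_i}$ is a sum of $\nu(L_i)$ monomials, which we call the \emph{terms} of $L_i$. The terms of $F_K$ are among those of $L_0$, and we call them \emph{low}. The terms of $y^JF_{L_1/J}$ are among those of $L_1$, and we call them \emph{high}. For $i\ge1$ the only low term of $L_i$ is the constant term, and for $i\ge2$ the only high term is the top term.

\begin{Rule}[Ladders]\label{ladder}
For $1\le i\le k$ draw a vertex $v_i^+$ above a vertex $v_i^-$, with a rung $v_i^+\to v_i^-$ of weight $1$. Put $v_0^\pm=s$ and $v^\pm_{k+1}=s'$. For each term of $L_i$ draw an edge with that weight. It starts at $v_i^+$ if the term is high and at $v_i^-$ otherwise. It ends at $v_{i+1}^-$ if the term is low and at $v_{i+1}^+$ otherwise. Stack parallel edges upwards in order of increasing degree.
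\end{Rule}

\begin{center}
\begin{tikzpicture}[>=stealth,xscale=1.25,yscale=0.75]
\node (s) at (0,0) {$s$}; \node (t) at (7,0) {$s'$};
\node (a) at (2,1) {$v_1^+$}; \node (b) at (2,-1) {$v_1^-$};
\node (c) at (5,1) {$v_2^+$}; \node (d) at (5,-1) {$v_2^-$};
\draw[->] (a)--(b); \draw[->] (c)--(d);
\draw[->] (s) to[bend left=12] (a); \draw[->] (s) to[bend right=12] (a);
\draw[->] (s)--node[below]{$1$}(b);
\draw[->] (a)--node[above]{$y^{L_1}$}(c); \draw[->] (b)--node[below]{$1$}(d);
\draw[->] (b) to[bend left=12] (c); \draw[->] (b)--(c); \draw[->] (b) to[bend right=12] (c);
\draw[->] (c)--node[above]{$y^{L_2}$}(t);
\draw[->] (d) to[bend left=12] (t); \draw[->] (d) to[bend right=12] (t);
\end{tikzpicture}\\
A standard ladder with three blocks.
\end{center}

\begin{Lem}\label{lemladder}
For small blocks, the ladder is a network with $Z=\Sigma_k$ and size $\sum_i(\nu(L_i)-1)$. It has a rising sequence ending in $\prod_i y^{L_i}$ which uses all vertices and rungs and omits exactly $\sum_i(\nu(L_i)-1-|L_i|)$ edges.

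If the ladder is standard and $V_i\subseteq L_i$ are submodules such that $(V_{i-1},V_i)\ne(0,L_i)$ for all $i$, then some rising sequence ends in $\prod_i y^{V_i}$.
\end{Lem}

\begin{proof}
For $0<i<k$ no term of $L_i$ is both high and low, so no edges cross. A path chooses one term from each block, subject only to the condition that a low term is never followed by a high one. The sum over these choices satisfies (\ref{cont}). The size is given by Euler's formula.

For the rising sequences, start with all constant terms and treat the blocks from left to right. In each block, run through the terms of a composition series of $L_i$, or of $V_i$ for the last statement. In the first case take the series of $L_0$ through $K$ and that of $L_1$ through $J$. A low term is never followed by a high one, and each step moves the path upwards.
\end{proof}

Let $1,2,\dots,k$ be a path in $\Delta$ that starts at a leaf and has no branch vertex before $k$. An object $X$ in orbit $k$ is the apex of a \emph{wing} of objects $[i,j]$, for $1\le i\le j\le k$. Here $[1,k]=X$, the objects $U_i=[i,i]$ lie in orbit $1$, and there are Auslander--Reiten triangles
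\[
[i,j-1]\longrightarrow[i,j]\oplus[i+1,j-1]\longrightarrow[i+1,j],
\]
where $[i+1,i]=0$.

\begin{Lem}\label{wing}
Suppose that no object of the wing other than $X$ is a summand of $T$. This holds if $\bar X$ is sincere. Then $\bar X\neq0$, and $F_{\bar X}$ is the standard continuant of $\bar U_1,\dots,\bar U_k$. If these modules are small, their ladder represents $\bar X$.
\end{Lem}

\begin{proof}
Regard the slice with sink $X$ as the set of projectives of a hereditary algebra. The objects of the wing are then the quotients $[1,j]/[1,i-1]$ of projectives on a path into $X$, and they have no extensions with $X$ in either direction. If one of them were $T_l$, we would have $\bar X_l=0$. This proves the claim about sincere modules.

By (b) the triangles give Auslander--Reiten sequences. These are pushout and pullback squares, so $\bar X$ has a filtration with factors $\bar U_1,\dots,\bar U_k$ in which two consecutive factors form a non-split extension. They also give
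\[
F_{[i,j-1]}F_{[i+1,j]}=F_{[i,j]}F_{[i+1,j-1]}+y^{\bar U_{i+1}}\cdots y^{\bar U_j}.
\]
Standard continuants are tridiagonal determinants, and they satisfy the same recurrence by the Desnanot--Jacobi identity. So the two agree. Finally, a submodule of $\bar X$ induces submodules $V_i\subseteq\bar U_i$. We cannot have $(V_{i-1},V_i)=(0,\bar U_i)$, since that would split one of the extensions. Now apply Lemma \ref{lemladder}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
Lemma \ref{wing} applies to every sincere indecomposable. The hammock of an object in orbit $1$ is a single directed path with all dimensions equal to $1$. By (d) each block is therefore small and uniserial, so that $\nu(\bar U_i)-1=|\bar U_i|$.
\end{proof}

\section{$D_n$}\label{secD}

From now on $\Delta$ has a branch vertex $c$ and three arms. The \emph{long arm} is $1,2,\dots,r$, with leaf $1$. The second arm is a single vertex $w$. The third has $\ell$ vertices, and runs from the neighbor $p$ of $c$ to the leaf $q$. In type $D_n$ we have $\ell=1$ and $p=q$, and in type $E_n$ we have $\ell=2$.
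\[
\begin{array}{ccccccccccccc}
&&&&&&&&w\\
&&&&&&&&|\\
1&-&2&-&\cdots&-&r&-&c&-&p&\cdots&q
\end{array}
\]
The coefficient of a root at the vertex $1$ is at most $1$, with the single exception of the highest root of $E_8$, where it is $2$. By (d), $\bar U$ is therefore small for every $U$ in orbit $1$.

\begin{Prop}\label{propD}
Theorems \ref{main} and \ref{acyclic} hold in type $D_n$. Every module $M$ is represented by a network of size at most $2|M|$.
\end{Prop}

For general seeds we use a second rule.

\begin{Rule}[Splitting]\label{split}
Suppose that $\dim M_j=1$. Let $M'$ be the largest submodule with $M'_j=0$, and let $N$ be the submodule generated by $M_j$. Put an edge of weight $y^N$ in series with a network for $M/N$. Place the result above a network for $M'$, and identify the two sources and the two sinks.
\end{Rule}

\begin{Lem}\label{lemsplit}
Suppose that $\dim M_j=1$, and that every module $L$ with $L_j=0$ is represented by a network of size at most $\kappa|L|$, where $\kappa\ge1$. Then Rule \ref{split} gives a network of size at most $2\kappa|M|$ that represents $M$.
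\end{Lem}

\begin{proof}
A submodule $V$ either lies in $M'$ or contains $N$, and not both. Hence $F_M=F_{M'}+y^NF_{M/N}$. The size is at most $2\kappa(|M|-1)+1$. If $V\subseteq M'$, we rise to $V$ in the lower network. Otherwise note that the radical of $N$ lies in $M'$ and has weight $y^N/y_j$. We rise to it in the lower network, jump to the lowest path of the upper network, and rise there to $V/N$.
\end{proof}

For acyclic seeds we can do without splitting. The next two lemmas also cover type $E_n$.

\begin{Lem}\label{triangles}
For every vertex $(c,t)$ there are triangles
\begin{align*}
(q,t-\ell)&\longrightarrow(w,t+1)\longrightarrow(1,t+r+2),\\
(w,t-1)&\longrightarrow(p,t+1)\longrightarrow(1,t+r+2),\\
(1,t-r)&\longrightarrow(q,t+2)\longrightarrow(1,t+r+4)\qquad\text{if }\ell=2.
\end{align*}
In each such triangle $X\to Y\to S$, the first map is sectional and $\dim\Ext^1(S,X)=1$. This also holds in the transjective component $\mathbb Z\Delta$ when $\Delta$ is an affine diagram of this shape.
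\end{Lem}

\begin{proof}
Write $a_t$ for the class of $(a,t)$ in the Grothendieck group, and $u_t$ for the class of $(1,t)$. For an arm with $m$ vertices, leaf $e$ and innermost vertex $i$, the mesh relations give $c_t=e_{t-m}+i_{t+1}=i_{t-1}+e_{t+m}$. Applying this to the long arm turns the mesh relation at $c$ into $w_{t+1}+p_{t+1}=c_t+u_{t+r+2}$. Applying it to the other two arms then gives
\[
w_{t+1}=q_{t-\ell}+u_{t+r+2},\qquad p_{t+1}=w_{t-1}+u_{t+r+2}.
\]
By symmetry we also have $w_{t-1}=q_{t+\ell}+u_{t-r-2}$. So for $\ell=2$,
\[
q_{t+2}=p_{t+3}-q_{t+4}=w_{t+1}+u_{t+r+4}-q_{t+4}=u_{t-r}+u_{t+r+4}.
\]
Thus $[Y]=[X]+[S]$ in each case, and there are sectional paths from $X$ to $Y$ and from $Y$ to $S$. Regard the slice with sink $Y$ as a set of projectives. Then $Y/X$ and $S$ are indecomposable modules whose dimension vector is the same real root, so they are isomorphic. Applying $\Hom(-,X)$ gives $\Ext^1(S,X)\cong\Hom(X,X)$.
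\end{proof}

We use the following result of \cite[Section 3]{CEFR}. Let $0\to X\to Y\to S\to0$ be a non-split sequence of representations of an acyclic quiver, with $\dim\Ext^1(S,X)=1$. Let $K$ be the kernel of a nonzero map $X\to\tau S$, and let $J$ be the image of a nonzero map $\tau^{-1}X\to S$. Then
\begin{equation}\label{cefr}
F_Y=F_XF_S-F_K\,y^JF_{S/J}.
\end{equation}
If $X\to\tau S$ is onto, then $J=S$, because $\tau^{-1}$ is right exact. Comparing with (\ref{cont}) gives the following.

\begin{itemize}
\item[(e)] Let $0\to Y_{i-1}\to Y_i\to L_i\to0$, for $1\le i\le k$, be non-split sequences with $\dim\Ext^1(L_i,Y_{i-1})=1$ and $L_{i-1}=\tau L_i$ for $i\ge2$. Then $F_{Y_k}$ is the continuant of $L_0=Y_0,L_1,\dots,L_k$, where $K$ and $J$ come from the first sequence.
\end{itemize}

\begin{Lem}\label{hereditary}
Let $M$ be a sincere indecomposable representation of a quiver of type $D_n$ or $E_n$. Then $F_M$ is a continuant of blocks whose dimension vectors add up to that of $M$. Each block is an indecomposable submodule of a module in orbit $1$.
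\end{Lem}

\begin{proof}
For the orbits $1,\dots,r,c$ this is Lemma \ref{wing}. In the other cases Lemma \ref{triangles} gives triangles
\[
M_{i+1}\to M_i\to S_i,\qquad M_0=M,\qquad S_{i+1}=\tau S_i,
\]
with $S_i$ in orbit $1$. In type $D_n$ the $M_i$ alternate between orbits $w$ and $q$ indefinitely. In type $E_n$ they run through the orbits $p,w,q,1$, starting from that of $M$.

We claim that $S_0$ is a module. If not, then $S_0[-1]$ is one, and $M_1$ is a module mapping onto $M$ with nonzero kernel. So $\dim(M_1)_j>\dim M_j>0$ for some $j$. Restrict $\Hom(P_j,-)$, where $P_j$ is the projective at $j$, to a slice through $M_1$ and $M$. This gives a positive root $\beta$ with $\beta_a>\beta_b>0$, where $(a,b)$ is $(q,w)$, $(w,p)$ or, in type $E_n$, $(1,q)$. In type $D_n$ this is impossible because $\beta_a\le1$. In type $E_n$ it forces $3\le\beta_c\le6$. Then $\beta_1,\beta_q,\beta_w,\beta_p$ are obtained by rounding $\beta_c/(r+1)$, $\beta_c/3$, $\beta_c/2$, $2\beta_c/3$ up or down. Since $\beta_c\le r+1$ unless $(r,\beta_c)=(4,6)$, they are weakly increasing in this order. This proves the claim.

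Now suppose that $M_i$ is a module. The object $S_i=\tau^iS_0$ is a module shifted by some degree $\le0$, and it receives a nonzero map from $M_i$. So it is a module. The cone of $M_i\to S_i$ is indecomposable, so this map is injective or surjective. If it is surjective, its kernel $M_{i+1}$ is a smaller module and we continue. We stop when the map is injective or $M_i$ lies in orbit $1$. Now apply (e).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propD}]
The object $T$ lifts to a tilting module over a hereditary algebra \cite{BMRRT}, so the classes of the lifts form a basis of the Grothendieck group. The classes in the orbits $1,\dots,r,c$ are all fixed by the symmetry exchanging $w$ and $q$. Hence some $T_j$ lies in orbit $w$ or $q$. By (d) we have $\dim M_j\le1$, and by (c) the modules vanishing at $j$ are of type $A_{n-1}$. Proposition \ref{propA} and Lemma \ref{lemsplit} give Theorem \ref{main}.

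For an acyclic seed, use the ladder given by Lemma \ref{hereditary}. The hammock of an object in orbit $1$ has all dimensions $1$ and passes through the orbits $1,\dots,r,c,\{w,q\},c,r,\dots,1$. Any two of its points are joined by a directed path, except for the two in the middle. So $\nu(L)-1-|L|$ is $0$ for a block $L$, unless $L$ is supported at both $w$ and $q$, when it is at most $1$. Since $\dim M_w\le1$, there is at most one such block. Now apply Lemma \ref{lemladder}.
\end{proof}

\section{$E_6$, $E_7$ and $E_8$}\label{secE}

\begin{Prop}\label{propE}
Theorems \ref{main} and \ref{acyclic} hold in types $E_6$, $E_7$ and $E_8$.
\end{Prop}

We first show that the blocks have few terms.

\begin{Lem}\label{count}
Let $U$ lie in orbit $1$, and let $L$ be an indecomposable submodule of $\bar U$. Suppose that the type is $E_8$, or that it is $E_6$ or $E_7$ and the seed is acyclic. Then $\nu(L)-1\le6|L|$.
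\end{Lem}

\begin{proof}
In types $E_6$ and $E_7$, the module $L$ has dimension $1$ at each vertex of a Dynkin tree with $m\le7$ vertices. A submodule is determined by the vertices in its top, which form an independent set. For $m=1,\dots,7$, a Dynkin tree has at most $2,3,5,9,14,23,37$ independent sets respectively. This suffices.

In type $E_8$, put $U[1]=(1,28)$. The hammock is symmetric under $t\mapsto28-t$. For $t=14$ it consists of a two-dimensional space $V$ at $(c,14)$. For $t<14$ it has dimension $1$ at the following points and vanishes elsewhere.
\[
\begin{array}{c|cccccccccccccc}
t&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
&1&2&3&4&c&p&c&4&3&2&1&2&3&4\\
&&&&&&&q&p&c&4&3&4&c&w\\
&&&&&&w&&&&w&c&p&q&p
\end{array}
\]
The points in each row lie on a directed path in the hammock. The three spaces at $t=15$ map onto lines $\lambda_1,\lambda_2,\lambda_3$ in $V$, which are distinct by (d). By the mesh relations, the map from $V$ to the corresponding space at $t=13$ has kernel $\lambda_i$.

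Call a sequence of points a \emph{chain} if each one-dimensional space maps onto the next. If the support of $L$ is covered by three chains, of lengths $m_1,m_2,m_3$, then $\nu(L)\le\prod_i(1+m_i)$. For $|L|=1,\dots,8$ this product is at most $2,4,8,12,18,27,36,48$, and the lemma follows. This applies when $(c,14)$ is not a summand of $T$: join each row to the mirror image of a different row.

Suppose then that $T_j=(c,14)$. A point with a directed path to $\tau T_j=(c,12)$ in the hammock is not compatible with $T_j$, and the same holds for its mirror image. So the other points in the support of $\bar U$ lie on the three rays
\[
(1,10),(2,11),(3,12),(4,13);\qquad (w,13);\qquad (q,12),(p,13)
\]
or on their mirror images. We call the mirror images \emph{incoming}, since they map into $V$, and the displayed rays \emph{outgoing}. If $L_j=0$, then $L$ lives on the three outgoing rays. If $L_j$ is a line, then $L$ meets at most one incoming ray, and this ray and $L_j$ can be added to an outgoing ray that does not kill $L_j$. In both cases three chains suffice.

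Finally let $L_j=V$. Suppose that $L$ has $a_i$ points on the $i$th incoming ray and $b_i$ points on the $i$th outgoing ray. Sort the submodules of $L$ by their subspace of $V$. At most $\prod(1+b_i)$ lie over $0$, at most $\prod(1+a_i)$ over $V$, and at most $(1+a_i)(1+b_i)$ over $\lambda_i$. Exactly one lies over each other line, and these lines form a set of Euler characteristic $-1$. Put $m_i=a_i+b_i$ and $m=\sum m_i=|L|-2\le7$. Then
\begin{align*}
\nu(L)-1&\le\prod(1+a_i)+\prod(1+b_i)+\sum(1+a_i)(1+b_i)-2\\
&\le\prod(1+m_i)+\tfrac14\sum m_i^2+m+2\\
&\le\tfrac1{27}m^3+\tfrac5{12}m^2+2m+3\ \le\ 6(m+2).\qedhere
\end{align*}
\end{proof}

Next we show that Rule \ref{split} is available whenever we need it.

\begin{Lem}\label{one}
Let $\bar X$ be a sincere indecomposable module of type $E_n$, for any seed. In type $E_8$, assume that $X$ lies in orbit $q$, $w$ or $p$. Then $\dim\bar X_j=1$ for some $j$.
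\end{Lem}

\begin{proof}
Suppose that $\dim\Ext^1_\Cl(T_j,X)\ge2$ for all $j$. No $T_j$ lies in orbit $1$, because a hammock of that orbit exceeds $1$ only in type $E_8$, and there only on orbit $c$. By Lemma \ref{wing}, the wing of a summand of $T$ in one of the orbits $2,\dots,r,c$ contains another summand, and so eventually one in orbit $1$. Hence all summands lie in the orbits $q$, $p$ and $w$.

We count them by knitting. A hammock of orbit $q$ never exceeds $1$ in type $E_6$, and does so at one point in type $E_7$. In type $E_8$ it is at most $1$ on the orbits $q$ and $w$, and exceeds $1$ at two points of orbit $p$. By $\tau$-invariance, $T$ has at most $0$, $1$ or $2$ summands in orbit $q$ in the three types.

By Lemma \ref{wing}, each summand in orbit $p$ has a summand in orbit $q$ in its wing. Two objects of orbit $p$ whose wings share it differ by $\tau$ and are not compatible. So $T$ has no more summands in orbit $p$ than in orbit $q$.

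For $W$ in orbit $w$, the dimensions of $\Hom_\D(W,\tau^{-k}W)$ for $k=0,1,\dots$ are
\begin{gather*}
E_6:\ 1,0,1,1,0,1;\qquad E_7:\ 1,0,1,1,1,1,1,0,1;\\
E_8:\ 1,0,1,1,1,2,1,2,1,2,1,1,1,0,1.
\end{gather*}
This orbit has $7$, $10$ or $16$ objects in $\Cl$, and two of them are compatible only if they differ by $\tau^{\pm2}$. So $T$ has at most two summands there. Altogether $n$ is at most $2$, $4$ or $6$ in the three types, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propE}]
Let $M=\bar X$ be sincere and indecomposable. If the type is $E_8$ and $X$ lies in one of the orbits $1,\dots,4,c$, then $M$ is represented by a ladder of size at most $6|M|$, by Lemmas \ref{wing} and \ref{count}. In all other cases Lemma \ref{one} gives a vertex at which to split. For $E_6$, $E_7$ and $E_8$, every proper subdiagram has $\kappa$ at most $2$, $4$ and $8$ respectively. So (c) and Lemma \ref{lemsplit} give the bounds $4$, $8$ and $16$ in turn.

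For an acyclic seed, use the ladder given by Lemma \ref{hereditary}. By Lemmas \ref{lemladder} and \ref{count} it has at most $5|M|$ extra edges.
\end{proof}

As an example, take the highest root of $E_8$ and a bipartite seed. It lies in orbit $c$. Its five blocks, together with their composition factors and numbers of terms, are as follows, up to reversing their order.
\[
\begin{array}{c|ccccc}
L&1,2,3,4,c,p&3,4,c,w,p,q&4,c,c,w,p&2,3,4,c,p,q&1,2,3,4,c,w\\ \hline
\nu(L)&21&22&14&21&21
\end{array}
\]
The ladder has $94$ bounded faces, and so $G_\alpha$ consists of $29$ tiles and $65$ extra edges. At $y=1$ the recurrence (\ref{cont}) gives $21$, $461$, $6433$, $134632$ and $2820839$. The last of these is the number of perfect matchings of $G_\alpha$.

\section{$B_n$, $C_n$, $F_4$ and $G_2$}\label{secfold}

\begin{Prop}
Theorems \ref{main} and \ref{acyclic} hold in types $B_n$, $C_n$, $F_4$ and $G_2$.
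\end{Prop}

\begin{proof}
We use folding \cite{FZ2,Dup1}. Every seed of one of these types is the quotient of a seed of type $D_{n+1}$, $A_{2n-1}$, $E_6$ or $D_4$, respectively, by a group of symmetries. The unfolded seed is acyclic if the folded one is. A mutation of the folded seed lifts to the commuting mutations at the vertices of one orbit of the group. So every folded $F$-polynomial is obtained from an unfolded one by identifying the $y_i$ in each such orbit.

Make the same identification in the network. Rising sequences remain rising, and $|\alpha|$ is unchanged because it is the total degree of $F$. Now apply Lemma \ref{graph}.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{acyclic}.

\section{$\tilde E_6$, $\tilde E_7$ and $\tilde E_8$}\label{secaff}

For an acyclic seed of these types, the non-initial cluster variables correspond to the rigid indecomposable representations $M$ of the quiver. Their $F$-polynomials are the $F_M$, and $\alpha=\underline{\dim}\,M$ \cite{CK,FK}. We need networks of size $O(|M|)$. There are finitely many quivers, and by positivity we may ignore finitely many modules. Only finitely many rigid indecomposables are regular. If $M^*$ is the dual representation, then $F_M(y)=y^MF_{M^*}(y^{-1})$. So we may assume that $M$ is preprojective and of large dimension.

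We recall some facts from \cite{DR}. The arms of $\Delta$ have lengths $(2,2,2)$, $(3,3,1)$ or $(5,2,1)$. The preprojectives of defect $-1$ are those in the orbits of the leaves of the longest arms. A nonzero map from such a module $P$ to a preprojective is injective. Fix a tube $\mathcal T$ of the largest rank, which is $3$, $4$ or $5$. There is exactly one quasi-simple $R(P)$ in $\mathcal T$ with $\Hom(P,R(P))\ne0$. This space is one-dimensional, and $R(\tau^{-1}P)=\tau^{-1}R(P)$. The nonzero map $P\to R(P)$ is either injective, or surjective with a kernel $P'$ of defect $-1$. In the second case $R(P')=\tau R(P)$.

\begin{Lem}\label{tube}
The quasi-simple modules in $\mathcal T$ are small.
\end{Lem}

\begin{proof}
Let $R$ be one of them. For preprojective $X$, the number $\dim\Hom(X,R)$ is additive in the class of $X$, and we evaluate it on projectives. At the $k$th vertex of a longest arm, counting $c$ as its last vertex, the class of $X$ is a sum of $k$ consecutive classes of defect $-1$. So the number is at most $1$, except at $c$ in type $\tilde E_8$, where it is at most $2$. The relation $c_t=w_{t-1}+w_{t+1}$ covers the vertex $w$ of $\tilde E_7$. In type $\tilde E_8$, Lemma \ref{triangles} writes the classes at $q$, $w$ and $p$ as sums of classes $[\tau^{-i}U]$, with $U$ in orbit $1$ and distinct $i\in\{0,7,8,9\}$. These $i$ are distinct modulo $5$.
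\end{proof}

\begin{Lem}\label{middle}
Let $P$ be a preprojective of defect $-1$ and large dimension. Let $J$ be either $P$ or the kernel of $P\to R(P)$. Then $F_P-1-y^JF_{P/J}=Z(\N)$ for a network $\N$ of size $O(|P|)$.
\end{Lem}

\begin{proof}
Pass repeatedly to the kernel of the map to $R(P)$, until this map becomes injective. By (e), $F_P$ is the continuant of blocks $L_0,\dots,L_k$, where $L_1,\dots,L_k$ are quasi-simples in $\mathcal T$, $L_k=R(P)$ and $L_0\subset\tau L_1$. The injectivity gives $K=0$, so only constant terms are low. By Lemma \ref{tube} the blocks are small, and so they have boundedly many terms.

We must remove two kinds of paths from the ladder. One is the path using only constant terms. The others use the top terms of $L_0,\dots,L_h$, where $h=k$ if $J=P$ and $h=k-1$ otherwise.

Delete the edges for the constant and top terms of $L_0$. A path that we wish to keep, but have now lost, begins with a run of constant terms or a run of top terms. Say that the run is first broken in block $i\geq 1$. For each possible initial segment through block $i$, add an edge from $s$ with the weight of that segment and with the same endpoint $v^\pm_{i+1}$. This adds at most $2\nu(L_i)$ edges for each $i$. We draw the new edges to the $v^+_{i+1}$ above the ladder and those to the $v^-_{i+1}$ below it, so none of them cross. Finally, discard any edges that lie on no path from $s$ to $s'$.
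\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
We claim that $F_M$ is a continuant of at most six preprojectives $L_i$ of defect $-1$, in which $K=0$ and $J$ is either $L_1$ or the kernel of $L_1\to R(L_1)$.

Granting this, we apply Rule \ref{ladder} with the following change. In each block, keep one edge for the constant term and one edge for each high term, counting the top term of $L_0$ as high. There are boundedly many of these. Replace all the other terms by the network of Lemma \ref{middle}, placed between $v_i^-$ and $v_{i+1}^+$. The result is a network for $F_M$ of size $O(|M|)$, and Lemma \ref{graph} finishes the proof.

For the orbits on a longest arm, and for orbit $c$, the claim follows from the proof of Lemma \ref{wing}, since the wing of $M$ consists of modules. There remain the orbit $w$ of $\tilde E_7$ and the orbits $q,w,p$ of $\tilde E_8$. Here we apply (e) to the triangles of Lemma \ref{triangles}, which are short exact sequences because $M$ is large. The first sequence $0\to X\to Y\to S\to0$ is
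\[
(q,t-3)\to(w,t+1)\to(1,t+5)\qquad\text{or}\qquad(1,t-5)\to(q,t+2)\to(1,t+9),
\]
in types $\tilde E_7$ and $\tilde E_8$ respectively. Both $X$ and $S$ have defect $-1$. Hence $K=0$ and $J\cong\tau^{-1}X$, and it remains to show that $S/J=R(S)$.

First, $R(J)=\tau R(S)$. In type $\tilde E_8$ this holds because $S=\tau^{-6}J$ and $\mathcal T$ has rank $5$. In type $\tilde E_7$, the class $[Y]+[\tau^{-1}Y]$ is that of an object in orbit $c$, which has a one-dimensional space of maps to each of the four quasi-simples. So $R(X)$, $R(S)$, $\tau^{-1}R(X)$ and $\tau^{-1}R(S)$ are distinct, and $R(S)=\tau^{-2}R(X)$, as needed.

Next, $\dim\Hom(J,S)=\dim\Ext^1(S,X)=1$ and $J$ is rigid, so $\Hom(J,S/J)=0$. Knitting gives $\Hom(J,\tau S)=0$, that is, $\Ext^1(S,J)=0$. Hence $\Hom(S,S/J)$ is one-dimensional, and $S/J$ is indecomposable. It has defect $0$, so it is regular. Since $R(J)\ne R(S)$, the map $S\to R(S)$ factors through $S/J$. So $S/J$ lies in $\mathcal T$ and has regular top $R(S)$. Its next regular composition factor would be $\tau R(S)=R(J)$. This is impossible, because $\Hom(J,-)$ is exact on regular modules and vanishes on $S/J$. Thus $S/J=R(S)$.
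\end{proof}

\section{Future Directions}

Musiker \cite{Mus} also asked why extra arcs are needed at all. With principal coefficients there is a simple obstruction, based on the height functions of Propp \cite{Propp}.

\begin{Prop}\label{nogo}
In type $D_4$, let $\alpha$ be the highest root and orient all arrows towards $c$. No plane bipartite graph satisfies (1) and (2) with $G_\alpha=G_\alpha^0$.
\end{Prop}

\begin{proof}
Label the leaves $1,2,3$. Then
\[
F=1+y_c(2+y_1+y_2+y_3)+y_c^2(1+y_1)(1+y_2)(1+y_3).
\]
The difference of two perfect matchings is the boundary of a unique integer combination of bounded faces. This assigns to each matching a height function on the faces, and these functions are closed under pointwise maximum and minimum. Measure heights from the minimal matching. If all faces are tiles, then $F$ is the generating function of the heights. Each of the three terms $y_cy_i$ comes from a matching of height $1$ on the tile of type $i$ and on one of the two tiles of type $c$. Two of these matchings use the same tile of type $c$. Their maximum gives a term $y_cy_iy_j$, which does not occur in $F$.
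\end{proof}

The main question that we leave open is whether, in the exceptional types, the extra edges can all be given weight $1$, so that every variable sits on an edge of a tile as in \cite{Mus}. We also do not know the least number of extra faces that is needed. We have not tried to optimize the constants in Theorem \ref{main}.

It would be natural to extend Theorem \ref{affine} to seeds that are not acyclic, and to the tile property (2). Beyond affine type, one may ask whether the cluster variables of a fixed wild quiver still have planar graphs of size $O(|\alpha|)$. Our argument depends on reaching small blocks after a bounded number of nested ladders, so it does not apply there.

\end{document}
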